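\documentclass[pra,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\begin{document}

\title{Kinetic theory of spin turbulence with small spin magnitude in spin-1 spinor Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We analytically study weak spin turbulence (ST) around the polar state of a spin-1 spinor Bose-Einstein condensate in two and three dimensions. Dimensional analysis has predicted $-1$ and $-7/3$ power laws for the spectrum of the spin-dependent interaction energy at low and high wave numbers. We derive the four-magnon amplitude at all wave numbers from the incompressible spinor Gross-Pitaevskii equations and solve the kinetic equation in both regions. The $-7/3$ law is an exact, local solution that carries energy forward. The $-1$ law is not a solution at zero magnetic field. It is replaced by a flat spectrum, whose Kolmogorov constant is $5^{1/3}/\pi$ in three dimensions and $[3/\pi(15-\pi^2)]^{1/3}$ in two. A $-1$ law, with logarithmic corrections, reappears when the quadratic Zeeman effect opens a magnon gap.
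\end{abstract}

\maketitle

\section{Introduction}

A turbulent cascade is characterized by its power law, and the exponent can often be guessed from dimensions. Such a guess presupposes that the transfer is local in scale. For weakly interacting waves, the kinetic equation decides whether this is so, and it also fixes the direction of the flux and the amplitude of the spectrum \cite{ZLF,Naz}. In scalar atomic Bose-Einstein condensates (BECs), cascades have been observed \cite{Navon} and their amplitudes calculated \cite{Zhu23}.

Spinor BECs support spin turbulence (ST), in which the spin density is disordered \cite{FT12}. Fujimoto and Tsubota \cite{FT13} considered ST with small spin magnitude in a spin-1 BEC. From a scaling analysis, they predicted that the spectrum $\mathcal E_s(k)$ of the spin-dependent interaction energy behaves as $k^{-1}$ below a wave number $k_b$ and as $k^{-7/3}$ above it. Their simulations showed the $-7/3$ law, but a clear $-1$ law appeared only in a magnetic field. They left open the locality of the transfer, the consistency of the scaling with the constraints on the nematic tensor, and the role of the field.

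The $-7/3$ law has since been found in driven antiferromagnetic (AFM) condensates, numerically \cite{Jung} and experimentally \cite{Lee}. The experiment could not establish the $-1$ law. On the theoretical side, Ref.~\cite{FT16} obtained $-7/3$ and $-5/3$ laws for the fully magnetized ferromagnetic (FM) phase. That work neglects the coupling of spin to superflow, which reduces the problem to the Heisenberg ferromagnet \cite{LC,LRF}. Wave-turbulence exponents have also been discussed for the lattice Heisenberg antiferromagnet \cite{Li}. For spinor BECs with small spin magnitude, to our knowledge, Ref.~\cite{FT13} is still the only theory of the stationary spectrum.

In this paper, we construct the kinetic theory of this ST, including the superflow, in dimensions $d=2$ and $3$. With $P$ the energy flux per unit volume, $\rho$ the density, $M$ the atomic mass, $c_1$ the spin-dependent coupling, and $c=\sqrt{c_1\rho/M}$, the direct cascade has the spectra
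\begin{align}
\mathcal E_s(k)&=C_d\left(\frac{\hbar^4\rho^2P}{M^2c}\right)^{1/3}
&&(k\ll k_b,\ c_1>0,\ \text{negligible gap}),\label{flat}\\
|\mathcal E_s(k)|&=C_d'\,|c_1|\rho\left(\frac{M^2\rho^2P}{\hbar^3}\right)^{1/3}k^{-7/3}
&&(k\gg k_b),\label{steep}
\end{align}
where
\begin{equation}
C_3=\frac{5^{1/3}}{\pi}\simeq0.544,\qquad
C_2=\left[\frac{3}{\pi(15-\pi^2)}\right]^{1/3}\simeq0.571,\label{const}
\end{equation}
and $C_d'$ is given by an explicit integral. We prove that both spectra are local and carry energy forward. We also prove that the $-1$ law does not solve the gapless kinetic equation, and show that it belongs to the gapped regime.

These statements rest on the incompressible limit, which is also used in Ref.~\cite{FT13}, and on the standard weak-turbulence closure for an isotropic state. The symmetrization of the collision integral used below is a form of the Zakharov transformation \cite{ZLF}. The exponents alone follow from the usual power counting once the amplitude is known, and the low-wave-number exponents coincide with those of gravitational-wave turbulence \cite{GN}.

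\section{Formulation}

\subsection{Spinor Gross-Pitaevskii equations}

We set $\hbar=M=1$ and remove the linear Zeeman term by going to a rotating frame. In the Cartesian basis $\bm\psi=(\psi_x,\psi_y,\psi_z)$, where $\psi_z$ is the $m=0$ component, the spinor Gross-Pitaevskii equations \cite{Ohmi,Ho} have the Hamiltonian
\begin{equation}
H=\int d\bm r\left[\tfrac12|\nabla\bm\psi|^2+q(|\psi_x|^2+|\psi_y|^2)+\tfrac{c_0}{2}\rho^2+\tfrac{c_1}{2}\bm F^2\right].
\end{equation}
Here $\rho=|\bm\psi|^2$, $\bm F=-i\bm\psi^*\times\bm\psi$, and $q$ is the quadratic Zeeman coefficient. We write $g=c_1\rho$ and $k_b=2\sqrt{|g|}$. The polar state $\bm\psi=\sqrt\rho\,\hat{\bm z}$ has $\bm F=0$. It is stable for $g>0$, $q\ge0$ and for $g<0$, $q>2|g|$, and we consider these two cases.

Near this state we put
\begin{equation}
\bm\psi=\sqrt\rho\,e^{i\theta}\left(\bm a+i\bm b,\ \sqrt{1-a^2-b^2}\right),\label{param}
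\end{equation}
with real two-component fields $\bm a$ and $\bm b$. Then $\bm F^2=4\rho^2[b^2-b^4-(\bm a\cdot\bm b)^2]$. The superfluid velocity is $\nabla\theta+\bm j$, where $\bm j=\sum_\ell(a_\ell\nabla b_\ell-b_\ell\nabla a_\ell)$.

In the limit $c_0\to\infty$, the density is uniform and the velocity is divergence free. Hence $\nabla\theta=-\bm j^L$, where $\bm j^L$ is the longitudinal part of $\bm j$. The time-derivative term of the Lagrangian becomes $\rho(\bm b\cdot\dot{\bm a}-\bm a\cdot\dot{\bm b})$, so that $\bm a$ and $\bm b$ are conjugate. Up to a constant, $H=\rho\int(\mathcal H_2+\mathcal H_4)d\bm r$ with
\begin{align}
\mathcal H_2&=\tfrac12\left(|\nabla\bm a|^2+|\nabla\bm b|^2\right)+q(a^2+b^2)+2gb^2,\\
\mathcal H_4&=\frac{|\nabla(a^2+b^2)|^2}{8(1-a^2-b^2)}-\tfrac12|\bm j^L|^2-2g\left[b^4+(\bm a\cdot\bm b)^2\right].
\end{align}
There is no cubic term.

\subsection{Four-magnon amplitude}

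In a box of volume $V$, we expand
\begin{equation}
a_\ell=\sum_{\bm k}\frac{x_k\,(u_{\bm k\ell}e^{i\bm k\cdot\bm r}+{\rm c.c.})}{2\sqrt{\rho V}},\qquad
b_\ell=\sum_{\bm k}\frac{-iu_{\bm k\ell}e^{i\bm k\cdot\bm r}+{\rm c.c.}}{2x_k\sqrt{\rho V}},\qquad
x_k^4=\frac{\epsilon_k+q+2g}{\epsilon_k+q},
\end{equation}
with $\epsilon_k=k^2/2$. The quadratic Hamiltonian becomes $\sum\omega_k|u_{\bm k\ell}|^2$, where $\omega_k^2=(\epsilon_k+q)(\epsilon_k+q+2g)$. It describes two degenerate species of magnons, $\ell=1,2$.

For each of four modes $i=1,\dots,4$, let $\sigma_i=1$ if it enters as $u$ and $\sigma_i=-1$ if it enters as $u^*$. Define $\bm p_i=\sigma_i\bm k_i$, $x_i=x_{k_i}$, and $y_i=\sigma_i/x_i$. Apart from a factor $\delta_{\ell_1\ell_2}/\rho V$, the pair $(1,2)$ enters $a^2+b^2$, $b^2$, $\bm a\cdot\bm b$, and $\bm j$ with the respective coefficients
\[
\tfrac12(x_1x_2-y_1y_2),\quad-\tfrac12y_1y_2,\quad-\tfrac i4(x_1y_2+x_2y_1),\quad
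\bm j_{12}=\tfrac14(\bm p_2-\bm p_1)(x_1y_2-x_2y_1).
\]
The quartic part of $\mathcal H_4$ is a sum of squares of these bilinears. Therefore the product of four distinct modes with $\sum\bm p_i=0$ appears in $H$ with the coefficient
\begin{equation}
\frac1{\rho V}\left(\delta_{\ell_1\ell_2}\delta_{\ell_3\ell_4}A_{12}+\delta_{\ell_1\ell_3}\delta_{\ell_2\ell_4}A_{13}+\delta_{\ell_1\ell_4}\delta_{\ell_2\ell_3}A_{14}\right),\label{vertex}
\end{equation}
where, with $\bm Q=\bm p_1+\bm p_2$,
\begin{align}
A_{12}={}&\frac{Q^2}{16}(x_1x_2-y_1y_2)(x_3x_4-y_3y_4)-(\hat{\bm Q}\cdot\bm j_{12})(\hat{\bm Q}\cdot\bm j_{34})\nonumber\\
&-g\,y_1y_2y_3y_4+\frac g4(x_1y_2+x_2y_1)(x_3y_4+x_4y_3).\label{amp}
\end{align}
The amplitudes $A_{13}$ and $A_{14}$ follow by permuting the modes. Equation (\ref{amp}) holds for all wave numbers and all admissible $g$ and $q$.

\subsection{Kinetic equation}

We consider an isotropic state in which the two species are uncorrelated and have the same occupation number $n_k=\langle|u_{\bm k\ell}|^2\rangle$. Only $2\leftrightarrow2$ scattering, with $\sigma=(1,1,-1,-1)$, contributes at leading order in the regions studied below. The standard closure \cite{ZLF,Naz} gives
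\begin{equation}
\dot n_1=\frac{\pi}{\rho^2}\int\frac{d\bm k_2\,d\bm k_3}{(2\pi)^{2d}}\,S\,\delta\Big(\sum_i\sigma_i\omega_i\Big)\,n_1n_2n_3n_4\sum_i\frac{\sigma_i}{n_i},\label{kin}
\end{equation}
where $\bm k_4=\bm k_1+\bm k_2-\bm k_3$. Summing the squared bracket in Eq.~(\ref{vertex}) over $\ell_2,\ell_3,\ell_4$ yields
\begin{equation}
S=A_{12}^2+A_{13}^2+A_{14}^2+(A_{12}+A_{13}+A_{14})^2.
\end{equation}
For a test function $\phi(\omega)$, symmetrization over the four modes gives
\begin{equation}
\frac d{dt}\int\frac{2\,d\bm k}{(2\pi)^d}\,\phi\,n_k
=\frac{\pi}{2\rho^2(2\pi)^{3d}}\int d\Gamma\,S\,n_1n_2n_3n_4\sum_i\frac{\sigma_i}{n_i}\sum_j\sigma_j\phi(\omega_j),\label{weak}
\end{equation}
with $d\Gamma=\delta(\sum\bm p_i)\,\delta(\sum\sigma_i\omega_i)\prod_id\bm k_i$.

\section{Derivation of the power laws}

\subsection{Spectrum of spin-dependent interaction energy}

To leading order in the amplitude, $\bm F=2\rho\,\hat{\bm z}\times\bm b$. The spectrum of $c_1\langle\bm F^2\rangle/2$ is thus
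\begin{equation}
\mathcal E_s(k)=\frac{2g\,\Omega_d}{(2\pi)^d}\,\frac{k^{d-1}n_k}{x_k^2},\label{Es}
\end{equation}
where $\Omega_2=2\pi$ and $\Omega_3=4\pi$. This energy is not conserved by itself. The cascading quantities are the total magnon energy and the magnon number.

\subsection{Low- and high-wave-number regions}

We parametrize resonant frequencies by
\[
\omega_{1,2}=\bar\omega(1\pm X),\qquad\omega_{3,4}=\bar\omega(1\pm Y),
\]
and write $U=1-X^2$ and $U'=1-Y^2$. The symbols $\bm e_0,\bm e,\bm e'$ denote unit vectors.

First, we consider the low region, $g>0$ and $\sqrt q\ll k\ll k_b$. Here $\omega=ck$, $x_k^2=2c/k$, and $y_i=\sigma_i\omega_ix_i/2g$. The first and last terms of Eq.~(\ref{amp}) dominate, and
\begin{equation}
A_{1j}=-\frac{g\,s_{1j}}{4\sqrt{k_1k_2k_3k_4}},\qquad s_{1j}=(\sigma_1k_1+\sigma_jk_j)^2-|\bm p_1+\bm p_j|^2.\label{Alow}
\end{equation}
On resonance, $s_{12}+s_{13}+s_{14}=0$. This is the amplitude of the nonlinear sigma model \cite{Weinberg}, as expected for a polar condensate \cite{Zhou}. A $1\leftrightarrow3$ resonance requires the wave vectors to be collinear within an angle $O(k/k_b)$, so its amplitude is smaller by $k^2/k_b^2$. Its phase space scales as the power $2d-4$ of that angle and cannot compensate.

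Both $d\bm k/k$ and $s_{1j}$ are Lorentz invariant. Put $\bar k=\bar\omega/c$ and $\bm k_1+\bm k_2=2\bar k\bm\beta$, so that the total energy and momentum have the volume element $2^{d+1}\bar k^dd\bar k\,d\bm\beta$. In the center-of-mass frame, the two pairs have momenta $\pm k_*\bm e$ and $\pm k_*\bm e'$, with $k_*=\bar k\sqrt{1-\beta^2}$. Their phase-space elements are $\frac12k_*^{d-3}d\bm e$ and $\frac12k_*^{d-3}d\bm e'$. Also, $s_{12}=4k_*^2$ and $s_{13},s_{14}=-2k_*^2(1\mp\bm e\cdot\bm e')$. Collecting these factors, we obtain
\begin{equation}
d\Gamma\,S=2^{d-2}\frac{g^2}{c}\,\bar k^{3d-2}d\bar k\,(1-\beta^2)^{d-1}d\bm\beta\,\left[3+(\bm e\cdot\bm e')^2\right]d\bm e\,d\bm e',\label{Glow}
\end{equation}
with $X=\bm\beta\cdot\bm e$ and $Y=\bm\beta\cdot\bm e'$.

Next, we consider the high region $k\gg k_b$, for either sign of $g$. Here $x_k=1$ and $\omega=k^2/2$, after dropping a constant that cancels in $2\leftrightarrow2$ scattering. The last two terms of Eq.~(\ref{amp}) are smaller by $k_b^2/k^2$. The first two vanish for a pair with equal $\sigma_i$, which removes $A_{12}$ and all $1\leftrightarrow3$ processes. On resonance,
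\begin{equation}
A_{13}=-(\hat{\bm Q}\cdot\bm k_1)(\hat{\bm Q}\cdot\bm k_3)=-(\hat{\bm Q}\cdot\bm k_2)(\hat{\bm Q}\cdot\bm k_4),\qquad\bm Q=\bm k_1-\bm k_3,\label{Ahigh}
\end{equation}
and $A_{14}$ follows by exchanging $3$ and $4$. The superflow term $|\bm j^L|^2$ contributes to this amplitude at leading order.

The resonant quartets are $\bm k_{1,2}=R(\bm e_0\cos\chi\pm\bm e\sin\chi)$ and $\bm k_{3,4}=R(\bm e_0\cos\chi\pm\bm e'\sin\chi)$, with $0<\chi<\pi/2$. Thus
\begin{equation}
d\Gamma\,S=2^{d-1}R^{3d+1}dR\,\cos^{d-1}\!\chi\,\sin^{2d-3}\!\chi\,d\chi\;\hat S\,d\bm e_0\,d\bm e\,d\bm e',\label{Ghigh}
\end{equation}
where
\[
\hat S=2(B_+^2+B_-^2+B_+B_-),\qquad
B_\pm=\tfrac14|\bm e\pm\bm e'|^2\sin^2\chi-\frac{[\bm e_0\cdot(\bm e\pm\bm e')]^2}{|\bm e\pm\bm e'|^2}\cos^2\chi.
\]
In this case $\bar\omega=R^2/2$, $X=\beta\,\bm e_0\cdot\bm e$, and $Y=\beta\,\bm e_0\cdot\bm e'$, with $\beta=\sin2\chi$.

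We now insert $n=N\omega^{-\nu}$. In both regions, the right-hand side of Eq.~(\ref{weak}) takes the form
\begin{equation}
N^3\int_0^\infty\frac{d\bar\omega}{\bar\omega^{\mu+1}}\int dX\,dY\,K(X,Y)\,(UU')^{-\nu}\Delta_\nu\sum_j\sigma_j\phi(\omega_j),\label{master}
\end{equation}
where
\begin{gather}
\Delta_\nu=(1+X)^\nu+(1-X)^\nu-(1+Y)^\nu-(1-Y)^\nu,\\
\mu=3\nu-3d+1\quad\text{(low)},\qquad\mu=3\nu-\tfrac32d-1\quad\text{(high)}.
\end{gather}
The kernel $K$ is nonnegative, symmetric, and even in each argument.

\subsection{Locality of the interaction}

We call a spectrum local if Eq.~(\ref{master}) converges absolutely for every smooth $\phi$ with compact support in $(0,\infty)$. We show that this holds for
\begin{equation}
\frac{3d-1}4<\nu<d+\frac12\quad\text{(low)},\qquad\frac d2<\nu<\frac d2+1\quad\text{(high)}.\label{window}
\end{equation}
Both windows lie in $\nu>1$. By symmetry we may take $0<Y<X<1$, so that $U<U'$. We put $\xi=1-X\asymp U$ and $\xi'=1-Y\asymp U'$. The signs $\lesssim$ and $\asymp$ denote one- and two-sided bounds with constants independent of $X$ and $Y$.

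The first step is to bound $K$. At fixed $\beta$, the joint density of $X$ and $Y$ is proportional to $\beta^{4-2d}[(\beta^2-X^2)(\beta^2-Y^2)]^{\alpha'}$, where $\alpha'=(d-3)/2$. We therefore define
\begin{equation}
K_\gamma=\int_X^1d\beta\,\beta^{3-d}(1-\beta^2)^\gamma\left[(\beta^2-X^2)(\beta^2-Y^2)\right]^{\alpha'}.
\end{equation}
Equation (\ref{Glow}) gives $K\asymp K_{d-1}$ in the low region. In the high region, Eq.~(\ref{Ahigh}) shows that $|A_{13}|$ and $|A_{14}|$ are at most $k_{\min}k_{\max}$, and so $\hat S\lesssim\xi$. Moreover, $\cos^{d-1}\chi\sin^{2d-3}\chi\le(\beta/2)^{d-1}$ and $|d\chi|=|d\beta|/2\sqrt{1-\beta^2}$. Hence $K\lesssim\xi K_{-1/2}$ there.

For $d=3$ we have $K_\gamma\asymp U^{\gamma+1}$. For $d=2$, the substitution $t=1-\beta^2$ gives
\[
K_\gamma=\frac12\int_0^U\frac{t^\gamma\,dt}{\sqrt{(U-t)(U'-t)}},
\]
in which $U'-U\le U'-t\le U'$. In either dimension, it follows that
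\begin{equation}
K\lesssim U^\alpha(U'-U)^{\alpha'},\qquad\alpha=\tfrac32(d-1)\quad\text{(low)},\qquad\alpha=\tfrac12d\quad\text{(high)}.\label{upper}
\end{equation}
In the low region we also have
\begin{equation}
K\gtrsim U^\alpha U'^{\alpha'}.\label{lower}
\end{equation}

The second step is to bound the two differences in Eq.~(\ref{master}). For $\nu>1$,
\begin{equation}
\Delta_\nu=\nu\int_Y^X\left[(1+Z)^{\nu-1}-(1-Z)^{\nu-1}\right]dZ\asymp X^2-Y^2=U'-U.\label{Delta}
\end{equation}
Similarly, $\sum_j\sigma_j\phi(\omega_j)=\bar\omega\int_Y^X[\phi'(\bar\omega(1+Z))-\phi'(\bar\omega(1-Z))]dZ$. Rescaling $\bar\omega$ in each term, we find
\begin{equation}
\int_0^\infty\frac{d\bar\omega}{\bar\omega^{\mu+1}}\Big|\sum_j\sigma_j\phi(\omega_j)\Big|\lesssim\int_\xi^{\xi'}t^{\bar\mu-1}dt,\qquad\bar\mu=\min(\mu,1).\label{test}
\end{equation}

Since $\alpha'+1>0$, Eqs.~(\ref{upper}), (\ref{Delta}), and (\ref{test}) bound the absolute integral by a constant times
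\[
\int_0^1d\xi'\,\xi'^{\,\alpha'+1-\nu}\int_0^{\xi'}dt\,t^{\bar\mu-1}\int_0^td\xi\,\xi^{\alpha-\nu}.
\]
This is finite when
\begin{equation}
\alpha-\nu+1>0,\qquad\alpha-\nu+1+\bar\mu>0,\qquad\alpha+\alpha'-2\nu+3+\bar\mu>0.\label{cond}
\end{equation}
In the low region, these conditions read $\max\{(3d-1)/4,\,d-1\}<\nu<\min\{(3d-1)/2,\,d+1/2\}$. In the high region, they read $d/2<\nu<d/2+1$. For $d=2,3$, this proves Eq.~(\ref{window}).

\subsection{Stationary spectra and directions of the fluxes}

Inside the windows we may integrate over $\bar\omega$ first. Equation (\ref{master}) then becomes
\begin{equation}
N^3G(\nu)\int_0^\infty\frac{\phi(\omega)\,d\omega}{\omega^{\mu+1}},\qquad G(\nu)=\int dX\,dY\,K\,(UU')^{-\nu}\Delta_\nu\Delta_\mu.\label{G}
\end{equation}
The function $\Delta_\mu$ has the sign of $\mu(\mu-1)(X^2-Y^2)$. Therefore $G$ has the sign of $\mu(\mu-1)$, and the only stationary power laws in the windows are those with $\mu=1$ and $\mu=0$. Using Eq.~(\ref{Es}), we obtain the following solutions, all of which satisfy Eq.~(\ref{window}):
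\begin{center}
\begin{tabular}{l|cc|cc}
 & \multicolumn{2}{c|}{$\mu=1$} & \multicolumn{2}{c}{$\mu=0$}\\
region & $\nu$ & $\mathcal E_s$ & $\nu$ & $\mathcal E_s$\\ \hline
low & $d$ & $k^0$ & $d-1/3$ & $k^{1/3}$\\
high & $d/2+2/3$ & $k^{-7/3}$ & $d/2+1/3$ & $k^{-5/3}$
\end{tabular}
\end{center}

To find the fluxes, let $\Theta(\omega)$ be a smooth step that rises from $0$ to $1$ within a compact interval of positive frequencies. With $\phi=\omega\Theta$, Eq.~(\ref{weak}) is the energy flux $P$ through the step. For $\mu=1$, the left-hand side of Eq.~(\ref{test}) is now bounded by a constant times $\int_\xi^{\xi'}[1+\ln(1/t)]dt$. The strict inequalities (\ref{cond}) absorb this logarithm. Frullani's formula $\int_0^\infty[\Theta(\lambda\bar\omega)-\Theta(\bar\omega)]d\bar\omega/\bar\omega=\ln\lambda$ then gives
\begin{equation}
P=N^3\int dX\,dY\,K\,(UU')^{-\nu}\Delta_\nu\,[h(X)-h(Y)],\label{flux}
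\end{equation}
where
\[
h(X)=(1+X)\ln(1+X)+(1-X)\ln(1-X).
\]
The flux is independent of the position of the step. It is positive because $h$ increases with $|X|$.

For $\mu=0$, the choice $\phi=\Theta$ gives the magnon-number flux in the same way, with $h(X)-h(Y)$ replaced by $\ln U-\ln U'$. This flux is negative. Thus the $k^0$ and $k^{-7/3}$ spectra are direct energy cascades, and the $k^{1/3}$ and $k^{-5/3}$ spectra are inverse cascades of magnon number.

\subsection{Failure of the $-1$ power law}

In the low region $\mathcal E_s\propto k^{d-\nu}$, so the $-1$ law corresponds to $\nu=d+1$. More generally, let $\nu\ge d+1/2$, which implies $\mu>1$. We keep only quartets whose smallest frequency exceeds $\delta\bar\omega$. Equation (\ref{G}) then holds with a finite $G_\delta(\nu)$, and $G_\delta>0$ because the integrand is positive.

By Eqs.~(\ref{lower}) and (\ref{Delta}), the integrand is at least a constant times $\xi^{\alpha-\nu}\xi'^{\,\alpha'-\nu}(\xi'-\xi)^2$ for small $\xi$ and $\xi'$. Integrating over $2\xi<\xi'<3\xi$ gives
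\begin{equation}
G_\delta(\nu)\gtrsim\int_\delta^{1/6}\xi^{2d-2\nu}\,d\xi.
\end{equation}
This diverges as $\delta\to0$. Hence no spectrum as steep as $k^{-1/2}$ is local in the low region, and the upper end of the window is sharp. In particular, the collision integral of the $-1$ law is nonzero for every cutoff and grows at least as $1/\delta$. The $-1$ law is not a stationary solution.

\section{Kolmogorov constants}

Below, $\langle\cdots\rangle$ denotes the uniform average over the unit vectors.

\subsection{The $-7/3$ spectrum}

We insert $n_k=\tilde Nk^{-d-4/3}$ and Eq.~(\ref{Ghigh}) into Eq.~(\ref{weak}), with $\phi=\omega\Theta$. The result is
\[
P=\frac{\pi2^{d-4}I_d}{\rho^2}\left[\frac{\Omega_d\tilde N}{(2\pi)^d}\right]^3,
\]
where, with $\nu=d/2+2/3$,
\begin{equation}
I_d=\int_0^{\pi/2}d\chi\,\cos^{d-1}\!\chi\,\sin^{2d-3}\!\chi\,\left\langle\hat S\,(UU')^{-\nu}\Delta_\nu[h(X)-h(Y)]\right\rangle.
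\end{equation}
Section III shows that $0<I_d<\infty$. Equation (\ref{Es}) then yields Eq.~(\ref{steep}) with $C_d'=(\pi2^{d-7}I_d)^{-1/3}$.

\subsection{The flat spectrum in three dimensions}

For $n_k=\tilde Nk^{-d}$ in the low region, $\mathcal E_s=\Omega_dc\tilde N/(2\pi)^d$. Equations (\ref{weak}) and (\ref{Glow}) give $P=\pi2^{d-3}J_d\,c\,\mathcal E_s^3/\rho^2$, where
\begin{equation}
J_d=\int_0^1d\beta\,\beta^{d-1}(1-\beta^2)^{d-1}\left\langle[3+(\bm e\cdot\bm e')^2]\,(UU')^{-d}\Delta_d[h(X)-h(Y)]\right\rangle.\label{J}
\end{equation}
This is Eq.~(\ref{flat}) with $C_d=(\pi2^{d-3}J_d)^{-1/3}$. For $d=2,3$, we have $\Delta_d=d(d-1)(U'-U)$. At fixed $X$ and $Y$, the average of $(\bm e\cdot\bm e')^2$ is
\begin{equation}
\frac1{\beta^4}\left[X^2Y^2+\frac{(\beta^2-X^2)(\beta^2-Y^2)}{d-1}\right].\label{azi}
\end{equation}

For $d=3$, $X$ and $Y$ are uniformly distributed in $(-\beta,\beta)$. For $0<Y<X$, the integral over $\beta$ is
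\[
\int_X^1(1-\beta^2)^2\left[\frac72-\frac{X^2+Y^2}{2\beta^2}+\frac{3X^2Y^2}{2\beta^4}\right]d\beta=\frac4{15}(1-X)^3(7+6X+2X^2+5Y^2).
\]
Writing $h(X)-h(Y)=2\int_Y^X\tau\,dZ$ with $\tau={\rm artanh}\,Z$, we obtain
\begin{equation}
J_3=\frac{32}5\int_0^1\tau\,W\,dZ,\qquad W=\int_Z^1dX\int_0^ZdY\,\frac{(7+6X+2X^2+5Y^2)(X^2-Y^2)}{(1+X)^3U'^3}.
\end{equation}
The numerator equals $-(12+6X+2X^2)U+(17+6X-3X^2)U'-5U'^2$, so $W$ is a sum of three products. With $w=1+Z$ and $D=1-Z^2$,
\begin{align*}
W={}&-\Lambda\left(\frac Z{4D^2}+\frac{3Z}{8D}+\frac{3\tau}8\right)+\left(\frac{12}w+\frac4{w^2}-7+3\ln\frac w2\right)\left(\frac Z{2D}+\frac\tau2\right)-5\left(\frac1{2w^2}-\frac18\right)\tau\\
={}&\tau\left(\frac{3D}8+\frac18-\frac1{2w^2}\right)+\frac{3Z}8+\frac{w^2+w-2}{2w^3}-\frac{Z\Lambda}{4D^2},
\end{align*}
where $\Lambda=w^2-2w-8+16/w+4\ln(w/2)$.

We use the following elementary integrals over $0<Z<1$:
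\begin{gather*}
\int\tau^2=\frac{\pi^2}{12},\qquad\int\tau^2D=\frac{\pi^2-6}{18},\qquad\int\frac{\tau^2}{w^2}=\frac14,\\
\int\tau Z=\frac12,\qquad\int\frac\tau w=\frac{\pi^2}{24},\qquad\int\frac\tau{w^2}=\frac14,\qquad\int\frac\tau{w^3}=\frac5{32}.
\end{gather*}
The first three terms of the final expression for $W$ contribute $\pi^2/32-1/4$, $3/16$, and $\pi^2/48-1/32$ to $\int\tau W\,dZ$. In the fourth we integrate by parts, using the primitive $(2\tau-Z)/4D-\tau/4$ of $\tau Z/D^2$. The boundary terms vanish because $\Lambda=O((1-Z)^2)$, and we are left with
\[
-\frac1{16}\int_0^1\left[\tau\left(2Z+\frac8w-\frac{12}{w^2}+\frac{16}{w^3}\right)-2-\frac6{w^2}+\frac8{w^3}\right]dZ=\frac3{32}-\frac{\pi^2}{48}.
\]
The four contributions add up to $\pi^2/32$. Therefore $J_3=\pi^2/5$ and $C_3=5^{1/3}/\pi$.

\subsection{The flat spectrum in two dimensions}

For $d=2$, $X=\beta\cos\vartheta$ with $\vartheta$ uniform. Put $r=\sqrt{1-\beta^2}$, $L=\ln[(1+r)/2]$, and $t=\beta/(1+r)$. Then
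\begin{gather*}
\ln(1+X)=L-2\sum_{n\ge1}\frac{(-t)^n}n\cos n\vartheta,\qquad
\frac r{1-X}=1+2\sum_{n\ge1}t^n\cos n\vartheta,\\
\frac{r^3}{(1-X)^2}=1+2\sum_{n\ge1}(1+nr)t^n\cos n\vartheta.
\end{gather*}
We need the moments $f_j=\langle U^{-j}\rangle$ and $h_j=\langle h(X)U^{-j}\rangle=2\langle(1+X)\ln(1+X)U^{-j}\rangle$. Partial fractions and these series give
\begin{gather*}
f_0=1,\qquad f_1=\frac1r,\qquad f_2=\frac{1+r^2}{2r^3},\\
h_0=2(L+1-r),\qquad h_1=-\frac{2L}r,\qquad h_2=\frac{\ln r-L}r+\frac{r-r^2-L}{r^3}.
\end{gather*}

Expression (\ref{azi}) equals $[1+r^4-(1+r^2)(U+U')+2UU']/\beta^4$. The average in Eq.~(\ref{J}) is therefore $4\mathcal M$, where
\[
\mathcal M=3D_{21}+\frac{(1+r^4)D_{21}-(1+r^2)D_{20}+2D_{10}}{\beta^4},\qquad D_{ij}=h_if_j-h_jf_i.
\]
Explicitly,
\[
D_{21}=\frac{\ln r}{r^2}+\frac{1-r}{r^3},\quad
D_{20}=\frac{\ln r}r-\frac{2L(1+r^2)+(1-r)(1-r+r^2)}{r^3},\quad
D_{10}=-\frac{4L+2-2r}r.
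\]
The denominator $\beta^4=(1-r)^2(1+r)^2$ partly cancels, leaving
\[
r^3\mathcal M=3(r\ln r+1-r)+\frac{r(1+r+r^2)}{(1+r)^2}\ln r+2L+\frac{(1-r)(2+3r+2r^2)}{(1+r)^2}.
\]
Over $0<r<1$, the four terms integrate to $3/4$, $3/4-\pi^2/6+\ln2$, $2\ln2-2$, and $3-3\ln2$. Thus
\begin{equation}
J_2=4\int_0^1r^3\mathcal M\,dr=10-\frac{2\pi^2}3,
\end{equation}
which gives the value of $C_2$ in Eq.~(\ref{const}).

\section{Discussion}

We discuss the magnetic field in Sec.~V\,A, the constraint conditions in Sec.~V\,B, and the limits of the theory in Sec.~V\,C.

\subsection{Influence of the magnetic field}

Let $q>\max(0,-2g)$, so that the magnons have a gap $\omega_0=\sqrt{q(q+2g)}$. Consider the region $k^2\ll\min(|g|,q,q+2g)$. There $\omega=\omega_0+(q+g)k^2/2\omega_0$, and the gap forbids $1\leftrightarrow3$ processes. The factor $x_k^{-4}$ tends to $\eta=q/(q+2g)$, and the first two terms of Eq.~(\ref{amp}) are negligible. Hence
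\begin{equation}
A_{12}=-g(1+\eta),\qquad A_{13}=A_{14}=-g\eta,\qquad S=2g^2(1+4\eta+6\eta^2).
\end{equation}
Since $S$ is a nonzero constant, Eq.~(\ref{kin}) is the kinetic equation of the scalar cubic Schr\"odinger equation. Also, Eq.~(\ref{Es}) reduces to $\mathcal E_s\propto k^{d-1}n_k$.

The known results for that equation now apply. For $d=3$, its direct cascade is $n_k\propto P^{1/3}k^{-3}\ln^{-1/3}(k/k_f)$ well above the forcing wave number $k_f$ \cite{Zhu23}. Here $P$ is the flux of energy measured from the gap. This gives
\begin{equation}
|\mathcal E_s(k)|\propto P^{1/3}k^{-1}\ln^{-1/3}(k/k_f).
\end{equation}
For $d=2$, $n_k\propto k^{-2}$ is stationary and again gives $|\mathcal E_s|\propto k^{-1}$. It is a thermal spectrum with zero flux, and a logarithmically corrected spectrum that carries a forward flux has recently been derived \cite{Zhu26}.

Thus, in weak ST around the polar state, the $-1$ law is an effect of the Zeeman gap. For $0<q\ll g$, the exponents of the direct cascade are $-1$, $0$, and $-7/3$ in order of increasing $k$, with changes near $\sqrt q$ and $k_b$. The flat region disappears when $q$ is comparable to $g$.

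\subsection{Constraint conditions and range of validity}

The constraints on the spin vector and the nematic tensor \cite{YU} express that both come from one normalized spinor. Equation (\ref{param}) satisfies them identically, so no separate consistency condition arises here.

An order-of-magnitude estimate shows how they restrict the scaling analysis of Ref.~\cite{FT13}. In the low region, one octave around $k$ contributes about $\mathcal E_s/\rho k$ to the mean-square tilt $\langle a^2\rangle$ of the nematic axis. For the flat spectrum this is $k_{\rm nl}/k$, where $k_{\rm nl}=(P/\rho c)^{1/3}$. Our solution therefore requires $k_f\gg k_{\rm nl}$, and a low region exists when $P\ll\rho ck_b^3$.

The $-1$ law of Ref.~\cite{FT13} assumes a transfer time independent of $k$. With its dimensional constant estimated as $\Lambda_L^2\sim1/c_1$, that time is $1/ck_{\rm nl}$, and the spectrum is $\rho k_{\rm nl}^2/k$. This agrees with Eq.~(\ref{flat}) at $k\sim k_{\rm nl}$. Below $k_{\rm nl}$ it would need a tilt larger than unity, and above $k_{\rm nl}$ the waves are weak and Sec.~III\,E applies.

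\subsection{Limits of the theory}

We have not solved the kinetic equation at $k\sim k_b$, where $1\leftrightarrow3$ processes also contribute. If one flux passes through both regions, the asymptotes (\ref{flat}) and (\ref{steep}) intersect at $(k_b/2)(C_d'/C_d)^{3/7}$, independently of $P$. The local slope must then pass through $-1$ between the two regions, so a short interval with that slope is not evidence of a separate cascade.

We have also not studied the stability of the solutions, the phonons present at finite $c_0$, or corrections beyond the leading kinetic order. Such corrections can depend on the ends of the inertial range \cite{LRF}. Our results refer to small $P$ at a fixed inertial range.

The simulations of Ref.~\cite{FT13} are strongly excited, as is the experiment of Ref.~\cite{Lee}. Moreover, the FM simulation has $q=1.2|g|$, where the polar state is unstable. The absence of a clear $-1$ law at zero field in Ref.~\cite{FT13} agrees qualitatively with our results, but these data do not test Eq.~(\ref{const}).

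\section{Conclusion}

We have derived the kinetic equation for ST with small spin magnitude in a spin-1 BEC and found its constant-flux solutions in two and three dimensions. The $-7/3$ law is a local direct cascade with the amplitude (\ref{steep}). At low wave numbers and zero field, the $-1$ law is not stationary, and the direct cascade has the flat spectrum (\ref{flat}) with the exact constants (\ref{const}). A magnon gap restores the $-1$ law up to logarithms.

These predictions could be tested in a weakly driven, uniform $^{23}$Na condensate much larger than $2\pi/k_b$. On lowering $q$ well below $c_1\rho$, a plateau should open between the $-1$ and $-7/3$ regions. Its height is fixed by the injected power, with no adjustable parameter.

\begin{thebibliography}{99}
\bibitem{ZLF} V. E. Zakharov, V. S. L'vov, and G. Falkovich, \textit{Kolmogorov Spectra of Turbulence I} (Springer, Berlin, 1992).
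\bibitem{Naz} S. Nazarenko, \textit{Wave Turbulence} (Springer, Heidelberg, 2011).
\bibitem{Navon} N. Navon, A. L. Gaunt, R. P. Smith, and Z. Hadzibabic, Nature \textbf{539}, 72 (2016).
\bibitem{Zhu23} Y. Zhu, B. Semisalov, G. Krstulovic, and S. Nazarenko, Phys. Rev. Lett. \textbf{130}, 133001 (2023).
\bibitem{FT12} K. Fujimoto and M. Tsubota, Phys. Rev. A \textbf{85}, 033642 (2012).
\bibitem{FT13} K. Fujimoto and M. Tsubota, Phys. Rev. A \textbf{88}, 063628 (2013).
\bibitem{Jung} J. H. Jung, J. Lee, J. Kim, and Y. Shin, Phys. Rev. A \textbf{108}, 043309 (2023).
\bibitem{Lee} J. Lee, J. Kim, D. Lee, and Y. Shin, arXiv:2606.00766.
\bibitem{FT16} K. Fujimoto and M. Tsubota, Phys. Rev. A \textbf{93}, 033620 (2016).
\bibitem{LC} V. S. Lutovinov and V. R. Chechetkin, Zh. Eksp. Teor. Fiz. \textbf{76}, 223 (1979).
\bibitem{LRF} J. Liu, V. Rosenhaus, and G. Falkovich, arXiv:2512.04866.
\bibitem{Li} Z. Li, P. Glorioso, and J. F. Rodriguez-Nieva, arXiv:2211.08392.
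\bibitem{GN} S. Galtier and S. V. Nazarenko, Phys. Rev. Lett. \textbf{119}, 221101 (2017).
\bibitem{Ohmi} T. Ohmi and K. Machida, J. Phys. Soc. Jpn. \textbf{67}, 1822 (1998).
\bibitem{Ho} T.-L. Ho, Phys. Rev. Lett. \textbf{81}, 742 (1998).
\bibitem{Weinberg} S. Weinberg, Phys. Rev. Lett. \textbf{17}, 616 (1966).
\bibitem{Zhou} F. Zhou, Phys. Rev. Lett. \textbf{87}, 080401 (2001).
\bibitem{Zhu26} Y. Zhu, J. Laurie, G. Krstulovic, and S. Nazarenko, arXiv:2611.33944.
\bibitem{YU} E. Yukawa and M. Ueda, Phys. Rev. A \textbf{86}, 063614 (2012).
\end{thebibliography}

\end{document}
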